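\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\argument}{\mathord{\,\cdot\,}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\dom}[1]{\operatorname{dom}\left(#1\right)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{open_problems}[theorem]{Open Problems}

\numberwithin{equation}{section}

\begin{document}

\title[Riesz decompositions in Sobolev spaces]{The Riesz decomposition property of Sobolev spaces and generator domains}
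\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We determine which Sobolev spaces have the Riesz decomposition property.
    For $s \ge 0$ and $p \in [1,\infty]$, the space $W^{s,p}(\mathbb{R}^d)$ has it if and only if either $s < 2 + 1/p$, or $s = 2+1/p$ and $p \in \{1,\infty\}$.
    The property thus persists for a full derivative beyond the range in which these spaces are vector lattices.
    For $1<p<\infty$ the same threshold applies to Bessel potential spaces, and to spaces with zero boundary values on arbitrary open sets.

    We also show that the generator of every positive $C_0$-semigroup on a Banach lattice with order continuous norm has a domain with the Riesz decomposition property. For the dual of the extrapolation space this is true on every Banach lattice.
\end{abstract}


\maketitle

\section{Introduction}

Sobolev spaces are closed under the pointwise lattice operations only as long as they have little smoothness: for $p \in (1,\infty)$ and $s \ge 0$, the map $f \mapsto \modulus{f}$ acts on $W^{s,p}(\bbR^d)$ precisely if $s < 1+1/p$ \cite{BourdaudMeyer, Oswald}.
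Arora, Glück, and Schwenninger \cite{AGS} showed that a lattice structure reappears on the dual side, as the positive cone of $W^{-k,p}(\bbR^d)$ spans a vector lattice for every integer $k \ge 1$.
The classical reason for positive functionals to span a lattice is the \emph{Riesz decomposition property} of the underlying space, i.e., the identity
\[
    [0, g_1+g_2] = [0,g_1] + [0,g_2] \qquad \text{for all } g_1, g_2 \ge 0.
\]
It is the standard substitute for the lattice property in the theory of ordered vector spaces \cite{AliprantisTourky, KalauchvanGaans}.
By a theorem of Andô \cite{Ando}, an ordered Banach space with a normal and generating cone has this property if and only if its dual is a lattice.
But the cones of Sobolev spaces of positive order are not normal, so the results of \cite{AGS} leave open whether these spaces have the property.

We answer this question completely. Our main result, Theorem~\ref{thm:main}, says that $W^{s,p}(\bbR^d)$ has the Riesz decomposition property if and only if
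\begin{equation}
    \label{eq:range}
    s < 2 + \frac1p,
    \qquad \text{or} \qquad
    s = 2 + \frac1p \ \text{ and } \ p \in \{1,\infty\}.
\end{equation}
Among the spaces of integer order, these are the spaces of order at most $2$ and the single further space $W^{3,1}(\bbR^d)$.
In the range~\eqref{eq:range}, a function $0 \le f \le g_1+g_2$ is decomposed by the formula
\begin{equation}
    \label{eq:formula}
    f_i := \frac{f g_i}{g_1+g_2} \qquad (i = 1,2),
\end{equation}
with $0/0 := 0$. The difficulty is to prove that these quotients are as smooth as the data, although the denominator may have an arbitrary zero set.
Outside of this range there are data that cannot be decomposed by any method.
The theorem yields Sobolev solutions of pointwise solvable systems of linear inequalities (Corollary~\ref{cor:systems}), and we prove versions of it on open subsets of $\bbR^d$ in Section~\ref{section:domains}.

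For spaces of second order there is also an operator theoretic explanation.
Let $A$ generate a positive $C_0$-semigroup on a Banach lattice $X$ with order continuous norm.
According to \cite[Section~4]{AGS}, the cone of the extrapolation space $X_{-1}$ spans a vector lattice.
In Section~\ref{section:abstract} we go one step in the opposite direction and show that $\dom{A}$ has the Riesz decomposition property.
The dual of $X_{-1}$ has it even if the norm of $X$ is not order continuous.
The Sobolev threshold shows that the result for $\dom{A}$ does not extend to any power of the generator larger than $1$ (Corollary~\ref{cor:powers}).

The closest earlier work is due to Nagel and Rudin \cite{NagelRudin}.
They started from~\eqref{eq:formula}, asked for Riesz decompositions that are as smooth as the data, and studied this problem for classical spaces of differentiable functions. In particular they proved that $C^m(\bbR)$ has the property for $m \le 2$.
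Jiang and Luli \cite{JiangLuli} recently applied this to systems of linear inequalities on the line.
Ilmanen's insertion lemma \cite{Ilmanen} and Krylov's theorem on smooth maps into polyhedra \cite{Krylov} are related results for bounded second derivatives.
The case $p = \infty$ of our theorem belongs to this circle of ideas and is included for completeness.
For finite $p$ we are not aware of earlier results beyond the lattice range.
Our main tools are two inequalities for positive functions, Lemmata~\ref{lem:glaeser} and~\ref{lem:variation}.
They are higher order relatives of Glaeser's inequality $(f')^2 \le 2 f \sup \modulus{f''}$ \cite{Glaeser} and of its integral versions in \cite{MazyaKufner, LionsVillani}.

\subsection*{Preliminaries on the Riesz decomposition property}

All vector spaces are real, and function spaces carry the pointwise almost everywhere order.
For ordered vector spaces and Banach lattices we use the terminology of \cite{AliprantisTourky, MeyerNieberg}.

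An ordered vector space has the Riesz decomposition property if and only if, whenever $u_1,u_2 \le v_1,v_2$, there is an \emph{interpolant}, i.e., a vector $h$ such that $u_1,u_2 \le h \le v_1,v_2$.
Indeed, if we decompose $v_1-u_1 = a+b$ with $a \in [0,v_1-u_2]$ and $b \in [0,v_2-u_1]$, then $u_1+b$ is an interpolant.
Conversely, if $0 \le f \le g_1+g_2$, then an interpolant $f_1$ for $0, f-g_2 \le f, g_1$ gives the decomposition $f = f_1 + (f-f_1)$.
By induction one can then interpolate between any two non-empty finite sets of lower and upper bounds.

A Banach lattice with order continuous norm is Dedekind complete and has weakly compact order intervals \cite[Theorem~2.4.2]{MeyerNieberg}. Dual Banach lattices are Dedekind complete as well.
The letter $C$ denotes constants that may change from line to line.

\section{Abstract results on domains of generators}
\label{section:abstract}

Let $A$ generate a positive $C_0$-semigroup on a Banach lattice $X$.
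We give $\dom{A}$ the order inherited from $X$, and the domain $\dom{A'}$ of the adjoint the order inherited from $X'$.
For all sufficiently large integers $n$ the resolvent $R_n := (n-A)^{-1}$ is positive, and $nR_n$ converges strongly to the identity.

The extrapolation space $X_{-1}$ is the completion of $X$ for the norm $\norm{R_{n} \argument}$, with a fixed large $n$, and its cone is the closure of $X_+$.
A functional in $X'$ is continuous for this norm if and only if it lies in the range of $R_n'$.
Hence $\dom{A'}$ is the dual of $X_{-1}$, also as an ordered space.

\begin{theorem}
    \label{thm:generator}
    Let $A$ generate a positive $C_0$-semigroup on a Banach lattice $X$.
    \begin{enumerate}[\upshape (a)]
        \item
        If $X$ has order continuous norm, then $\dom{A}$ has the Riesz decomposition property.
        More precisely, any $u_1,u_2 \le v_1,v_2$ in $\dom{A}$ have an interpolant $h \in \dom{A}$ such that
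        \[
            \modulus{Ah} \le \modulus{Au_1} \vee \modulus{Au_2} \vee \modulus{Av_1} \vee \modulus{Av_2}.
        \]

        \item
        The same assertions hold for $A'$ in place of $A$, with no assumption on the norm of $X$.
    \end{enumerate}
\end{theorem}

We derive the theorem from the following insertion lemma, which is used again in Section~\ref{section:domains}.
Its proof is an order theoretic form of the penalisation method for double obstacle problems, and the bound on $Ah$ is an inequality of Lewy--Stampacchia type \cite{LewyStampacchia}. See \cite{GigliMosconi} for an abstract variational version of such inequalities.

\begin{lemma}
    \label{lem:insertion}
    Let $A$ generate a positive $C_0$-semigroup on a Banach lattice $X$ with order continuous norm.
    Let $u \le v$ in $X$ and $w \in X_+$ satisfy
    \begin{equation}
        \label{eq:sub-super}
        u \le nR_n u + R_n w
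        \qquad \text{and} \qquad
        v \ge nR_n v - R_n w
    \end{equation}
    for all large $n$. Then there exists $h \in \dom{A}$ such that $u \le h \le v$ and $\modulus{Ah} \le w$.
    The same is true for $X'$, $A'$, $R_n'$ in place of $X$, $A$, $R_n$, for every Banach lattice $X$.
\end{lemma}

\begin{proof}
    The map $x \mapsto \big((nR_n x) \vee u\big) \wedge v$ is increasing and leaves the complete lattice $[u,v]$ invariant.
    By the Knaster--Tarski theorem it has a fixed point $x_n \in [u,v]$.
    The vector $h_n := nR_n x_n \in \dom{A}$ satisfies $Ah_n = n(h_n-x_n)$, and~\eqref{eq:sub-super} gives $u - R_n w \le h_n \le v + R_n w$.
    Therefore,
    \[
        h_n - R_n w \le h_n \wedge v \le x_n \le h_n \vee u \le h_n + R_n w.
    \]
    It follows that
    \begin{equation}
        \label{eq:penalised}
        \norm{h_n - x_n} \to 0
        \qquad \text{and} \qquad
        \modulus{Ah_n} \le nR_n w.
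    \end{equation}
    Since $nR_n w \to w$, the distance of $Ah_n$ to $[-w,w]$ tends to $0$.
    The intervals $[u,v]$ and $[-w,w]$ are weakly compact, so a subsequence of $(h_n, Ah_n)$ converges weakly to a point $(h,y) \in [u,v] \times [-w,w]$.
    As the graph of $A$ is weakly closed, $h \in \dom{A}$ and $Ah = y$.

    In the dual situation the proof of~\eqref{eq:penalised} is unchanged.
    The bounded sequence $(h_n, A'h_n)$ has a weak${}^*$ cluster point $(h,y)$.
    The cone $X'_+$ and the graph of $A'$ are weak${}^*$-closed, and $nR_n' w \to w$ in the weak${}^*$ topology.
    Thus $u \le h \le v$, $\pm y \le w$, and $A'h = y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generator}]
    Let $w$ be the supremum in~(a), and set $u := u_1 \vee u_2$ and $v := v_1 \wedge v_2$ in $X$. For $i = 1,2$ we have
    \[
        u_i = nR_n u_i - R_n A u_i \le nR_n u + R_n w.
    \]
    This gives the first inequality in~\eqref{eq:sub-super}, and the second one follows in the same way.
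    Lemma~\ref{lem:insertion} now yields~(a). The proof of~(b) is identical.
\end{proof}

The theorem requires neither contractivity nor symmetry of the semigroup, and no description of the domain.
It has the following consequence for operators defined on $\dom{A}$, such as the observation operators of systems theory.

\begin{corollary}
    \label{cor:rk}
    Let $D$ be the space $\dom{A}$ in Theorem~\ref{thm:generator}(a) or the space $\dom{A'}$ in Theorem~\ref{thm:generator}(b), and let $Y$ be a Dedekind complete vector lattice.
    Then the order bounded linear maps $L: D \to Y$ form a Dedekind complete vector lattice, and $L^+x = \sup\{Ly : \, y \in D, \ 0 \le y \le x\}$ for all $x \in D_+$.
\end{corollary}

\begin{proof}
    The cone of $D$ is generating, since $D$ is the image of a Banach lattice under a positive resolvent.
    Together with the Riesz decomposition property, this is the hypothesis of the Riesz--Kantorovich theorem \cite[Theorem~1.59]{AliprantisTourky}.
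\end{proof}

All our counterexamples on $\bbR^d$ rest on the classical fact that quadratic forms do not have the Riesz decomposition property. We use the forms
\begin{equation}
    \label{eq:forms}
    Q_1 := 2xy, \qquad Q_2 := -2xy, \qquad Q_3 := x^2+y^2, \qquad Q_4 := 2x^2 + \tfrac12 y^2
\end{equation}
on $\bbR^2$, which satisfy $Q_1,Q_2 \le Q_3,Q_4$.
Let $\calP_2$ be the space of polynomials of degree at most $2$ in one variable. Then
\begin{equation}
    \label{eq:no-quadratic}
    \text{the functions } Q_i(\argument,1) \text{ have no interpolant in } \calP_2 \text{ on } [-2,2].
\end{equation}
Indeed, for such an interpolant $P$ the polynomial $x^2+1-P(x)$ would be non-negative on $[-2,2]$ and vanish at $\pm 1$.
It would thus have two double zeros and vanish identically, which contradicts $P(0) \le Q_4(0,1) = 1/2$.

\begin{example}
    Order continuity cannot be omitted in Theorem~\ref{thm:generator}(a).
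    Let $A = \Delta$ be the generator of the heat semigroup on $C_0(\bbR^2)$ and let $\eta \ge 0$ be a test function that equals $1$ near the origin.
    Suppose that the functions $\eta Q_i$ have an interpolant $h \in \dom{A}$.
    Along a sequence $r \downarrow 0$, the functions $r^{-2}h(r\argument)$ converge weak${}^*$ in $L^\infty$ on every ball to a function $Q$ that satisfies $Q_1,Q_2 \le Q \le Q_3,Q_4$.
    Since $\Delta h$ is continuous, $\Delta Q$ is constant.
    By Liouville's theorem $Q$ is a polynomial of degree at most $2$, in contradiction to~\eqref{eq:no-quadratic}.
\end{example}

\section{Sobolev spaces of positive order}
\label{section:sobolev}

Let $s \ge 0$, $p \in [1,\infty]$ and $d \ge 1$.
If $s$ is not an integer, $W^{s,p}(\bbR^d)$ denotes the Sobolev--Slobodeckij space $B^s_{p,p}(\bbR^d)$, which is a Hölder space for $p = \infty$.
For $p \in (1,\infty)$ we also consider the Bessel potential space $H^{s,p}(\bbR^d)$, which coincides with $W^{s,p}(\bbR^d)$ for integers $s$.
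The symbol $E^{s,p}$ stands for either $W^{s,p}$ or, if $p \in (1,\infty)$, for $H^{s,p}$.

\begin{theorem}
    \label{thm:main}
    The space $E^{s,p}(\bbR^d)$ has the Riesz decomposition property if and only if either $s < 2+1/p$, or $s = 2+1/p$ and $p \in \{1,\infty\}$.
    In this case, for all $f, g_1, g_2 \in E^{s,p}(\bbR^d)_+$ with $f \le g_1+g_2$, the functions $f_i$ in~\eqref{eq:formula} belong to $E^{s,p}(\bbR^d)$ and satisfy
    \[
        \norm{f_i}_{E^{s,p}} \le C \big( \norm{f}_{E^{s,p}} + \norm{g_1}_{E^{s,p}} + \norm{g_2}_{E^{s,p}} \big),
    \]
    where $C$ depends only on the space.
\end{theorem}

The positive part is a special case of the following result on superposition operators.

\begin{theorem}
    \label{thm:superposition}
    Let $\Phi$ be a real-valued $C^\infty$-function on $\{u \in \bbR^N : \, u_1+\dots+u_N > 0\}$ that is positively homogeneous of degree $1$, and set $\Phi(0) := 0$.
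    If $(s,p)$ satisfies~\eqref{eq:range}, then there is a constant $C$ such that
    \[
        \Phi(U) \in E^{s,p}(\bbR^d)
        \qquad \text{and} \qquad
        \norm{\Phi(U)}_{E^{s,p}} \le C \norm{U}_{E^{s,p}}
    \]
    for all $U = (U_1,\dots,U_N)$ with components in $E^{s,p}(\bbR^d)_+$.
\end{theorem}

We use three standard facts. Set $q := p$ for the spaces $W^{s,p}$ and $q := 2$ for the spaces $H^{s,p}$.

\begin{enumerate}[\upshape (F1)]
    \item
    \emph{Differences} \cite[Theorem~3.5.3]{Triebel1992}.
    Let $s > 0$ not be an integer, let $\ell > s$ be an integer, and let $\Delta_h^\ell$ be the $\ell$-th forward difference with step $h$. Define
    \[
        D^s_\ell f(x) := \Big\lVert r^{-s-1} \int_{-r}^r \lvert \Delta_h^\ell f(x) \rvert \dx h \Big\rVert_{L^q((0,\infty), \mathrm{d}r/r)}.
    \]
    A function $f \in L^p(\bbR)$ is in $E^{s,p}(\bbR)$ if and only if $D^s_\ell f \in L^p(\bbR)$, and $\norm{f}_p + \norm{D^s_\ell f}_p$ is an equivalent norm.
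    (The radii $r > 1$ contribute at most $C\norm{f}_p$.)

    \item
    \emph{Fubini property} \cite[Theorem~4.4]{Triebel2001}.
    Let $s > 0$ not be an integer.
    A function $f \in L^p(\bbR^d)$ is in $E^{s,p}(\bbR^d)$ if and only if, for each coordinate axis, the $E^{s,p}(\bbR)$-norms of its restrictions to the lines parallel to that axis form a function in $L^p(\bbR^{d-1})$.
    The sum of the norms of these $d$ functions is an equivalent norm.

    \item
    \emph{Fatou property}.
    Unless $p = 1$ and $s$ is an integer, the distributional limit $f$ of a bounded sequence $(f_n)$ in $E^{s,p}$ belongs to $E^{s,p}$, and $\norm{f} \le C \sup_n \norm{f_n}$.
\end{enumerate}

The proof of Theorem~\ref{thm:superposition} will be reduced to the real line and to functions in the class
\[
    \mathcal{T} := \{\varepsilon + \varphi : \, \varepsilon > 0, \ 0 \le \varphi \in C_c^\infty(\bbR)\}.
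\]
We prepare it with two lemmata about this class. The first one is the source of the threshold $2+1/p$.

\begin{lemma}
    \label{lem:glaeser}
    Let $p \in [1,\infty]$, let $s \in (1, 2+1/p)$ with $s \ne 2$, and set $m := \lfloor s \rfloor$.
    For $f \in \mathcal{T}$ define
    \[
        G_f(x) := \sup_{h \ne 0} \frac{1}{\modulus{h}^{s}} \Big\lvert f(x+h) - \sum_{j=0}^m \frac{f^{(j)}(x)}{j!} h^j \Big\rvert,
        \qquad
        H_f := \max_{1 \le j \le m} f \Big( \frac{\lvert f^{(j)} \rvert}{f} \Big)^{s/j}.
    \]
    Then $\norm{H_f}_p \le C \norm{G_f}_p$, where $C$ depends only on $s$ and $p$.
\end{lemma}

\begin{proof}
    We omit the index $f$.
    If $m = 1$ and $f'(x) \ne 0$, then the choice $h := -2f(x)/f'(x)$ gives $0 \le f(x+h) \le -f(x) + G(x)\modulus{h}^s$. So $H \le 2^s G$ in this case.

    From now on let $m = 2$. Then $\sigma := s-2 \in (0,1/p)$, and in particular $p < \infty$. Put
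    \[
        K := f \Big( \frac{(f'')^+}{f} \Big)^{s/2} = (f'')^+ \Big( \frac{(f'')^+}{f} \Big)^{\sigma/2}.
    \]

    \emph{Step 1: We have $H \le 2^{s+1} \max\{G,K\}$.}
    Consider a point at which $H > 0$, and define $\delta > 0$ by $H = f \delta^{-s}$ at this point.
    The numbers $\alpha := \modulus{f'}\delta/f$ and $\beta := f''\delta^2/f$ satisfy $\max\{\alpha, \modulus{\beta}\} = 1$.
    If $\beta \ge 1/4$, then $K = \beta^{s/2} H \ge 2^{-s}H$.
    If $\beta < 1/4$, then $\alpha = 1$ or $\beta = -1$, and so $1-2\alpha+2\beta \le -1/2$.
    Choosing $h = \pm 2\delta$ such that $hf' \le 0$, we obtain from the positivity of $f$ that
    \[
        0 \le (1-2\alpha+2\beta) f + G \, (2\delta)^s \le -\tfrac12 f + G \, (2\delta)^s.
    \]
    Thus $H \le 2^{s+1} G$.

    \emph{Step 2: For all $\lambda > 0$ and $\Lambda \ge 64$ we have the good-$\lambda$ inequality}
    \begin{equation}
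        \label{eq:good-lambda}
        \big\lvert \{K > \Lambda\lambda, \ G \le \lambda\} \big\rvert
        \le
        C \Lambda^{-1/\sigma} \big\lvert \{\max\{K,G\} > \lambda\} \big\rvert,
    \end{equation}
    \emph{where $C$ depends only on $s$.}
    Replacing $f$ with $f/\lambda$, we may assume that $\lambda = 1$.
    Denote the set on the left by $L$ and the set on the right by $O$, and let $\eta := (64/\Lambda)^{1/\sigma} \le 1$.

    If $G(x), G(y) \le 1$, then the second order Taylor polynomials of $f$ at $x$ and at $y$ differ by at most $2\modulus{x-y}^s$ between $x$ and $y$.
    Taking a second difference with step $\modulus{x-y}/2$, we get
    \begin{equation}
        \label{eq:hoelder}
        \modulus{f''(x) - f''(y)} \le 32 \modulus{x-y}^\sigma.
    \end{equation}

    Now fix $x \in L$ and set
    \[
        \kappa := f''(x) > 0, \qquad
        \delta := \Big(\frac{f(x)}{\kappa}\Big)^{1/2}, \qquad
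        \rho := \Big(\frac{\kappa}{64}\Big)^{1/\sigma}, \qquad
        I_x := (x-\rho,x+\rho).
    \]
    From $\kappa \delta^{-\sigma} = K(x) > \Lambda$ we get $\delta \le (\kappa/\Lambda)^{1/\sigma} = \eta\rho$.
    For $\modulus{h} \le \rho$ the Taylor remainder at $x$ has modulus at most $\modulus{h}^s \le \kappa h^2/64$.
    So $f(x \pm \delta) \ge 0$ implies that $\modulus{f'(x)} \le 2\kappa\delta$, and consequently
    \begin{equation}
        \label{eq:parabola}
        \kappa \big( \tfrac14 h^2 - 2\delta\modulus{h} \big)
        \le f(x+h)
        \le \kappa (\delta + \modulus{h})^2
        \le 4\kappa\rho^2
        \qquad (\modulus{h} \le \rho).
    \end{equation}

    Let $y = x+h \in I_x$ satisfy $G(y) \le 1$. Then $\kappa/2 \le f''(y) \le 2\kappa$ by~\eqref{eq:hoelder}.
    The upper estimate in~\eqref{eq:parabola} thus yields
    \[
        K(y) \ge \frac{\kappa}{2} (8\rho^2)^{-\sigma/2} = 32 \cdot 8^{-\sigma/2} > 1.
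    \]
    This proves that $I_x \subseteq O$.
    If even $y \in L$, then $\Lambda < 2\kappa (2\kappa/f(y))^{\sigma/2}$, i.e., $f(y) < 2^{1+2/\sigma} \kappa (\eta\rho)^2$.
    By the lower estimate in~\eqref{eq:parabola} we have $\modulus{h} \le 16\delta$ or $\kappa h^2/8 \le f(y)$, and in both cases $\modulus{h} \le C\eta\rho$.
    Hence $\modulus{L \cap I_x} \le C\eta\modulus{I_x}$.

    Every compact subset of $L$ is covered by finitely many of the intervals $I_x$, and a minimal subcover contains each point at most twice.
    So the compact set has measure at most $2C\eta\modulus{O}$. This proves~\eqref{eq:good-lambda}.

    \emph{Step 3: Conclusion.}
    By Step~2,
    \[
        \modulus{\{K > \Lambda\lambda\}}
        \le
        C \modulus{\{G > \lambda\}} + C\Lambda^{-1/\sigma} \modulus{\{K > \lambda\}}.
    \]
    Integration against $p\lambda^{p-1} \dx\lambda$ gives
    \[
        \norm{K}_p^p \le C\Lambda^p \norm{G}_p^p + C\Lambda^{p-1/\sigma} \norm{K}_p^p.
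    \]
    The function $K$ is continuous and compactly supported, so $\norm{K}_p < \infty$.
    As $p < 1/\sigma$, the last term can be absorbed for large $\Lambda$.
    Thus $\norm{K}_p \le C\norm{G}_p$, and Step~1 completes the proof.
\end{proof}

At the endpoint $(s,p) = (3,1)$ the following lemma serves as a replacement.

\begin{lemma}
    \label{lem:variation}
    Let $f \in \mathcal{T}$ and $g := \sqrt{f}$. Then $\norm{((g')^2)'}_1 \le \norm{f'''}_1$.
\end{lemma}

\begin{proof}
    The function $\phi := g'\modulus{g'}$ has compact support and the derivative $\phi' = 2\modulus{g'}g''$.
    Since $\int \phi' = 0$, we have
    \[
        \norm{((g')^2)'}_1 = \norm{\phi'}_1 = \sum_{(\alpha,\beta)} 2\big(\phi(\alpha) - \phi(\beta)\big),
    \]
    where the sum runs over the connected components of the bounded open set $\{g'' < 0\}$.
    Fix one component. As $f'' = 2(g')^2 + 2gg''$, we have $f'' = 2(g')^2$ at $\alpha$ and at $\beta$.
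    If $g'$ has no zero in $(\alpha,\beta)$, then the summand equals $\modulus{f''(\alpha) - f''(\beta)}$.
    If $g'$ has a zero $\xi \in (\alpha,\beta)$, then the summand equals $f''(\alpha) + f''(\beta)$, while $f''(\xi) < 0$.
    In both cases it is at most $\int_\alpha^\beta \modulus{f'''}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superposition}]
    On the positive orthant we have $\sum_i u_i \ge \modulus{u}$.
    After multiplying $\Phi$ with a smooth cut-off function of $\sum_i u_i/\modulus{u}$, we may therefore assume that $\Phi$ is defined on $\bbR^N$, positively homogeneous, and smooth away from $0$.
    In particular, $\Phi$ is Lipschitz continuous.

    \emph{Step 1: Reduction to an a priori estimate on the line.}
    It suffices to treat $d = 1$. If $s$ is not an integer, this follows from~(F2).
    If $s$ is an integer, apply the one-dimensional result on almost every line parallel to a unit vector $e$.
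    This gives $\lVert \partial_e^j \Phi(U) \rVert_p \le C\norm{U}_{W^{s,p}}$ for $j \le s$, and every partial derivative of order $j$ is a finite linear combination of operators $\partial_e^j$.

    So let $d = 1$. For $s \le 1$ the claim follows from the Lipschitz continuity of $\Phi$, together with~(F1) for $\ell = 1$ if $0<s<1$.
    Let $s > 1$. In Steps~2--4 we assume that the $U_i \ge 0$ are test functions. For $\varepsilon > 0$ we set
    \[
        V := U + (\varepsilon,\dots,\varepsilon),
        \qquad
        F := \Phi(V) - \Phi(\varepsilon,\dots,\varepsilon),
    \]
    and prove that
    \begin{equation}
        \label{eq:a-priori}
        \norm{F}_{E^{s,p}} \le C \norm{U}_{E^{s,p}}
    \end{equation}
    with $C$ independent of $\varepsilon$ and $U$. Note that $V_i \in \mathcal{T}$ and that $F$ is a test function with $\modulus{F} \le C\modulus{U}$.
    So only $D^s_3F$, or $F^{(s)}$ if $s$ is an integer, has to be estimated.

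    \emph{Step 2: Non-integer orders.}
    Let $m := \lfloor s \rfloor \in \{1,2\}$ and
    \[
        T_x(h) := \sum_{j=0}^m \frac{V^{(j)}(x)}{j!} h^j,
        \qquad
        \omega(x,r) := \sup_{\modulus{h} \le r} \modulus{V(x+h) - T_x(h)}.
    \]
    Let $\Gamma(x)$ be the norm of $r^{-s}\omega(x,r)$ in $L^q(\mathrm{d}r/r)$.
    Taylor's formula gives $\omega(x,r) \le r^{m-1} \int_{-r}^r \lvert \Delta_h^1 U^{(m)}(x) \rvert \dx h$, so $\Gamma \le \sum_i D_1^{s-m} U_i^{(m)}$.
    By~(F1) it follows that $\norm{\Gamma}_p \le C\norm{U}_{E^{s,p}}$.
    As $\omega$ is increasing in $r$, we also have $G_{V_i} \le C\Gamma$ for all $i$.

    Fix $x$. Since $\Phi$ is Lipschitz continuous,
    \begin{equation}
        \label{eq:third-difference}
        \lvert \Delta_h^3 F(x) \rvert \le \lvert \Delta_h^3 (\Phi \circ T_x)(0) \rvert + C\omega(x,3\modulus{h}).
    \end{equation}
    The first term on the right vanishes if $T_x$ is constant. Otherwise let
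    \[
        \delta := \min_{1 \le j \le m} \big( \lvert V(x) \rvert / \lvert V^{(j)}(x) \rvert \big)^{1/j} \in (0,\infty).
    \]
    Then $T_x(h) = \modulus{V(x)} P(h/\delta)$ for an $\bbR^N$-valued polynomial $P$ of degree at most $m$ with $\modulus{P(0)} = 1$ and $\lvert P^{(j)}(0) \rvert \le 1$.
    On $[-1/3,1/3]$ we have $\modulus{P} \ge 1/2$ and hence $\modulus{(\Phi \circ P)'''} \le C$, while $\modulus{\Phi(P(t))} \le C(1+\modulus{t})^m$ for all $t \in \bbR$.
    By homogeneity,
    \[
        \lvert \Delta_h^3 (\Phi \circ T_x)(0) \rvert
        \le
        C \modulus{V(x)} \min\big\{ (\modulus{h}/\delta)^3, (\modulus{h}/\delta)^m \big\}.
    \]
    Because $m < s < 3$, this term contributes at most $C\modulus{V(x)}\delta^{-s}$ to $D_3^s F(x)$.
    Moreover, $s/j > 1$ for $j \le m$ and $\modulus{V} \ge V_i$, so
    \[
        \modulus{V(x)} \delta^{-s}
        =
        \max_{1 \le j \le m} \frac{\lvert V^{(j)}(x) \rvert^{s/j}}{\modulus{V(x)}^{s/j-1}}
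        \le
        C \sum_i H_{V_i}(x).
    \]
    Thus~\eqref{eq:third-difference} gives $D_3^s F \le C\Gamma + C\sum_i H_{V_i}$, and~\eqref{eq:a-priori} follows from Lemma~\ref{lem:glaeser}.

    \emph{Step 3: The order $s = 2$.}
    Define
    \[
        S := \sum_i V_i, \qquad g := \sqrt{S}, \qquad \theta := V/S, \qquad a := g\theta'.
    \]
    The function $\theta$ takes values in the standard simplex, on which each derivative of $\Phi$ is bounded.
    We have
    \begin{equation}
        \label{eq:derivatives-V}
        V' = S'\theta + ga,
        \qquad
        V'' = S''\theta + 3g'a + ga'.
    \end{equation}
    Homogeneity implies $D\Phi(V) = D\Phi(\theta)$, $D^2\Phi(V) = D^2\Phi(\theta)/S$ and $D^2\Phi(\theta)[\theta,\argument] = 0$. Hence
    \begin{equation}
        \label{eq:second-derivative}
        F'' = D\Phi(\theta)V'' + D^2\Phi(\theta)[a,a],
    \end{equation}
    and it suffices to show that $\lVert \modulus{a}^2 \rVert_p \le C\norm{U''}_p$.

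    Let $p > 1$ and let $\mathcal{M}$ be the centred Hardy--Littlewood maximal operator.
    For all $x$ and $h$ we have $0 \le V_i(x) + hV_i'(x) + 2h^2 \mathcal{M}U_i''(x)$, so $(V_i')^2 \le 8V_i \, \mathcal{M}U_i''$.
    Therefore $\modulus{a}^2 \le C\modulus{V'}^2/S \le C\sum_i \mathcal{M}U_i''$, and the maximal theorem applies.

    If $p = 1$, we use~\eqref{eq:second-derivative} for the Euclidean norm in place of $\Phi$. Since $\modulus{\theta} \le 1$, it gives $\modulus{V}'' \ge -\modulus{U''} + \dist(a,\bbR\theta)^2$.
    The left-hand side has integral $0$.
    Furthermore, $\sum_i a_i = 0$ and $\sum_i \theta_i = 1$ imply that $\modulus{a} \le (1+\sqrt{N}) \dist(a,\bbR\theta)$.
    So $\int \modulus{a}^2 \le C\norm{U''}_1$.

    \emph{Step 4: The endpoint $(s,p) = (3,1)$.}
    Differentiating~\eqref{eq:second-derivative} and using~\eqref{eq:derivatives-V}, we get
    \[
        F''' = D\Phi(\theta)V''' + 3D^2\Phi(\theta)[a,a'] + \frac{3g'}{g} D^2\Phi(\theta)[a,a] + \frac1g D^3\Phi(\theta)[a,a,a].
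    \]
    The second term is a combination of the functions $(a_ia_j)'$ with bounded coefficients.
    By polarisation it thus suffices to prove, for all $i,j$ (including $i=j$) and for $b := (a_i+a_j)/2$, that
    \begin{equation}
        \label{eq:three-terms}
        \int_\bbR \Big( \modulus{bb'} + \frac{\modulus{b}^3}{g} + \frac{\modulus{g'}b^2}{g} \Big) \le C\norm{U'''}_1.
    \end{equation}

    Set $\vartheta := (\theta_i+\theta_j)/2$, so that $0 \le \vartheta \le 1$ and $b = g\vartheta'$.
    For $t \in \{0,1,2,3\}$ let $g_t := g\sqrt{1+t\vartheta}$. Then $g_t^2 = S + t(V_i+V_j)/2 \in \mathcal{T}$.
    So by Lemma~\ref{lem:variation}, the function $e := \sum_{t=0}^3 \modulus{((g_t')^2)'}$ satisfies $\norm{e}_1 \le C\norm{U'''}_1$.
    We compute
    \[
        (g_t')^2 = (g')^2(1+t\vartheta) + tg'b + \frac{t^2b^2}{4(1+t\vartheta)}.
    \]
    With $\tau_t := t/(1+t\vartheta)$ and $c := (g')^2b/g + g''b + g'b'$, this yields
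    \[
        \frac{((g_t')^2)'}{1+t\vartheta}
        =
        2g'g'' + c \, \tau_t + \frac{bb'}{2} \, \tau_t^2 - \frac{b^3}{4g} \, \tau_t^3.
    \]
    At each point of $\bbR$, the right-hand side is a cubic polynomial, independent of $t$, evaluated at $\tau_t$.
    The four nodes $\tau_0, \dots, \tau_3$ lie in $[0,3]$ and have mutual distance at least $1/12$.
    Lagrange interpolation therefore bounds all four coefficients:
    \[
        \modulus{g'g''} + \modulus{c} + \modulus{bb'} + \frac{\modulus{b}^3}{g} \le Ce.
    \]
    This takes care of the first two terms in~\eqref{eq:three-terms}, and of the third one on the set where $\modulus{g'} \le \modulus{b}$.
    Where $\modulus{g'} > \modulus{b}$, the identity
    \[
        \frac{g'b^2}{g} = \frac{b}{g'} \, c - \Big(\frac{b}{g'}\Big)^2 g'g'' - bb'
    \]
    shows that the third term is at most $Ce$, too. This proves~\eqref{eq:three-terms}.

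    \emph{Step 5: Approximation.}
    Now let the $U_i \in E^{s,p}(\bbR)_+$ be arbitrary.
    Mollification and multiplication with cut-off functions $\chi(\argument/n)$ give tuples of non-negative test functions that converge to $U$ in $L^1_{\mathrm{loc}}$ and have norm at most $C\norm{U}_{E^{s,p}}$.
    We apply~\eqref{eq:a-priori} to them with $\varepsilon = 1/n$.
    The corresponding functions $F$ converge to $\Phi(U)$ in $L^1_{\mathrm{loc}}$, so~(F3) completes the proof unless $p = 1$ and $s = k \in \{2,3\}$.

    In the remaining cases we obtain that $\Phi(U) \in W^{k-1,1}(\bbR)$ and that $v := \Phi(U)^{(k-1)}$ has bounded variation, with the required estimates. We have to show that $v$ is absolutely continuous.
    Recall that $U \in C^{k-1}$ and let $Z := \{U = 0\}$.
    On $\bbR \setminus Z$ the function $v$ is locally absolutely continuous by the chain rule.
    If $x \in Z$, then $U'(x) = 0$ by positivity, so Taylor's formula and homogeneity give
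    \[
        \Phi(U(x+h)) = \Phi\big(U^{(k-1)}(x)\big) \frac{h^{k-1}}{(k-1)!} + o\big(\modulus{h}^{k-1}\big)
    \]
    for both signs of $h$.
    Hence both one-sided limits of $v$ at $x$ equal $\Phi(U^{(k-1)}(x))$.
    So $v$ has a continuous representative, which coincides on $Z$ with the absolutely continuous function $\Phi(U^{(k-1)})$.
    It therefore maps null sets to null sets, and is absolutely continuous by the Banach--Zarecki theorem.
\end{proof}

We turn to the necessity of~\eqref{eq:range}.

\begin{proposition}
    \label{prop:counterexample}
    Assume that $(s,p)$ does not satisfy~\eqref{eq:range}, and let $\Omega \subseteq \bbR^d$ be non-empty and open.
    Then there are functions $w_1,w_2 \le w_3,w_4$ in $E^{s,p}(\bbR^d)$, with compact support in $\Omega$, that have no interpolant in $E^{s,p}(\bbR^d)$.
\end{proposition}

\begin{proof}
    By translation and dilation it is enough to find compactly supported functions.
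    We may also assume that $d = 1$.
    Indeed, multiply a one-dimensional example with a test function $\zeta(x_2,\dots,x_d) \ge 0$ that equals $1$ on a ball.
    The products are in $E^{s,p}(\bbR^d)$, and an interpolant for them would restrict to an interpolant in $E^{s,p}(\bbR)$ on almost every line over this ball.
    For non-integer $s$, both statements follow from~(F2).

    There is an exponent $\gamma \ge 2$ such that
    \begin{equation}
        \label{eq:upper}
        \inf_{P \in \calP_2} \norm{h-P}_{L^\infty(I)} \le C \modulus{I}^\gamma \norm{h}_{E^{s,p}}
    \end{equation}
    for all $h \in E^{s,p}(\bbR)$ and all bounded intervals $I$.
    If $s > 2+1/p$ we can take $\gamma > 2$, since $h''$ is Hölder continuous by Sobolev embedding.
    Otherwise $s = 2+1/p$ and $p \in (1,\infty)$, and we take $\gamma = 2$, since $E^{1/p,p}(\bbR)$ embeds into $\mathrm{BMO}$.

    On the other hand, consider the forms~\eqref{eq:forms}.
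    By~\eqref{eq:no-quadratic} and since $\calP_2$ is finite-dimensional, all interpolants of the $Q_i(\argument,1)$ on $[-2,2]$ have uniform distance at least $c_0$ from $\calP_2$, for some $c_0 > 0$.
    By scaling, for $a, \varepsilon > 0$ and $t \in \bbR$ every interpolant $h$ of the functions $aQ_i(\argument - t,\varepsilon)$ on $I = [t-2\varepsilon,t+2\varepsilon]$ satisfies
    \begin{equation}
        \label{eq:lower}
        \inf_{P \in \calP_2} \norm{h-P}_{L^\infty(I)} \ge c_0 a \varepsilon^2.
    \end{equation}

    Fix disjoint open intervals $J_n \subseteq (0,1)$ with centres $t_n$.
    We choose numbers $a_n > 0$ and test functions $\eta_n \ge 0$ on $J_n$, equal to $1$ near $t_n$, such that
    \[
        2a_n \norm{(\argument-t_n)^2 \eta_n}_{E^{s,p}} < 2^{-n},
        \qquad \text{and} \qquad
        a_n = n \ \text{ if } \gamma = 2.
    \]
    If $\gamma > 2$, take any such $\eta_n$ and then a small $a_n$.
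    If $\gamma = 2$, let $\varphi \ge 0$ be a test function that equals $1$ near $0$.
    The functions $x^2\varphi(2^jx)$, $j \ge 1$, are bounded in the reflexive space $E^{2+1/p,p}(\bbR)$ by scaling, and they tend to $0$ in $L^p$.
    So they converge weakly to $0$, and by Mazur's theorem each tail of the sequence has convex combinations of arbitrarily small norm.
    Thus we can take $\eta_n$ to be a convex combination of functions $\varphi(2^j(\argument - t_n))$ with large $j$.

    Next, choose $\varepsilon_n > 0$ so small that $\eta_n = 1$ on $[t_n-2\varepsilon_n,t_n+2\varepsilon_n]$, that $a_n\varepsilon_n^{2-\gamma} \ge n$, and that the four functions $a_n\eta_n Q_i(\argument-t_n,\varepsilon_n)$ have norm at most $2^{-n}$.
    Their sums $w_i$ over $n$ belong to $E^{s,p}(\bbR)$ and satisfy $w_1,w_2 \le w_3,w_4$.
    For an interpolant $h \in E^{s,p}(\bbR)$, the estimates~\eqref{eq:upper} and~\eqref{eq:lower} would give $n \le C\norm{h}_{E^{s,p}}$ for all $n$, which is absurd.
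\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Assume~\eqref{eq:range}. The functions in~\eqref{eq:formula} satisfy $0 \le f_i \le g_i$ and $f_1+f_2 = f$. Moreover,
    \[
        f_1 = \Phi(f, \, g_1+g_2-f, \, g_1, \, g_2)
        \qquad \text{for} \qquad
        \Phi(u) := \frac{2u_1u_3}{u_1+u_2+u_3+u_4}.
    \]
    So Theorem~\ref{thm:superposition} gives the claim for $f_1$, and hence for $f_2$.
    The converse is Proposition~\ref{prop:counterexample}.
\end{proof}

\begin{remark}
    Let $k \ge 3$ be an integer and $p \in (1,\infty)$.
    The reflexive space $W^{k,p}(\bbR^d)$ has a closed and generating cone, and its positive functionals span a vector lattice \cite[Theorem~3.1]{AGS}.
    Yet it fails the Riesz decomposition property.
    So the Riesz--Kantorovich theorem accounts for the lattice structure found in \cite{AGS} exactly for the orders $k = 1$ and $k = 2$.
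\end{remark}

By Fourier--Motzkin elimination, Theorem~\ref{thm:main} extends to systems of linear inequalities. For $C^m(\bbR)$, the connection between such systems and Riesz decompositions is used in \cite{JiangLuli}.

\begin{corollary}
    \label{cor:systems}
    Assume~\eqref{eq:range}. Let $B \in \bbR^{n \times l}$ be a matrix for which $By \le 0$ implies $y = 0$, and let $b \in E^{s,p}(\bbR^d)^n$.
    If the system $By \le b(x)$ has a solution $y \in \bbR^l$ for almost every $x$, then there exists $h \in E^{s,p}(\bbR^d)^l$ such that $Bh \le b$ and $\norm{h}_{E^{s,p}} \le C\norm{b}_{E^{s,p}}$, with $C$ independent of $b$.
    If~\eqref{eq:range} is not satisfied, this is false already for $l = 1$ and $n = 4$.
\end{corollary}

\begin{proof}
    We use induction on $l$, the case of no unknowns being trivial.
    The last column of $B$ has entries of both signs.
    So the inequalities that involve $y_l$ can be written as $u_i \le y_l \le v_j$, for non-empty finite families of fixed linear expressions $u_i, v_j$ in $b(x)$ and $y_1,\dots,y_{l-1}$.
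    Replace them with the inequalities $u_i \le v_j$.
    For every right-hand side, the solution set of the new system is the projection of the old one, so the new system again satisfies the assumptions.
    Solve it by the induction hypothesis, and then take $h_l$ to be an interpolant between the resulting functions $u_i$ and $v_j$.
    It is obtained from a fixed number of Riesz decompositions, so Theorem~\ref{thm:main} also gives the estimate.
    The last claim is Proposition~\ref{prop:counterexample}.
\end{proof}

Theorem~\ref{thm:main} also determines how far Theorem~\ref{thm:generator} extends to fractional powers.

\begin{corollary}
    \label{cor:powers}
    For $\alpha > 0$ the following are equivalent.
    \begin{enumerate}[\upshape (i)]
        \item
        The space $\dom{(-A)^\alpha}$ has the Riesz decomposition property whenever $A$ generates an exponentially stable positive $C_0$-semigroup on a Banach lattice with order continuous norm.

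        \item
        One has $\alpha \le 1$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    For $\alpha < 1$, the operator $-(-A)^\alpha$ generates a $C_0$-semigroup that is obtained by averaging the original one against probability densities \cite[Section~IX.11]{Yosida}.
    This semigroup is positive, so Theorem~\ref{thm:generator}(a) gives~(i) for all $\alpha \le 1$.
    For $\alpha > 1$, choose $p \in (1,\infty)$ with $2\alpha \ge 2+1/p$ and let $A = \Delta - 1$ on $L^p(\bbR)$.
    Then $\dom{(-A)^\alpha} = H^{2\alpha,p}(\bbR)$ fails the property by Theorem~\ref{thm:main}.
\end{proof}

\section{Sobolev spaces on open sets}
\label{section:domains}

Let $\Omega \subseteq \bbR^d$ be non-empty and open, and let $E_0^{s,p}(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $E^{s,p}(\bbR^d)$.
For integers $s = k$ this is the usual space $W^{k,p}_0(\Omega)$.
The threshold for these spaces does not depend on $\Omega$.

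\begin{theorem}
    \label{thm:zero-boundary}
    Let $s \ge 0$, let $p \in (1,\infty)$, and let $\Omega \subseteq \bbR^d$ be an arbitrary non-empty open set.
    Then $E_0^{s,p}(\Omega)$ has the Riesz decomposition property if and only if $s < 2+1/p$.
\end{theorem}

\begin{proof}
    By mollification, $E_0^{s,p}(\Omega)$ contains all functions in $E^{s,p}(\bbR^d)$ with compact support in $\Omega$. So the condition is necessary by Proposition~\ref{prop:counterexample}.

    Let $s < 2+1/p$. In view of Theorem~\ref{thm:main} it suffices to show that $f \in E^{s,p}(\bbR^d)$ belongs to $E^{s,p}_0(\Omega)$ whenever $0 \le f \le g$ for some $g \in E^{s,p}_0(\Omega)$.
    Choose test functions $\varphi_n$ on $\Omega$ that converge to $g$. Set $t := s$ for Bessel potential spaces and $t := \lfloor s \rfloor$ otherwise, and let
    \[
        e_n := (1-\Delta)^{-t/2} \big\lvert (1-\Delta)^{t/2}(g-\varphi_n) \big\rvert.
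    \]
    The operator $(1-\Delta)^{-t/2}$ is positive and an isomorphism from $E^{s-t,p}$ onto $E^{s,p}$, and the modulus is a bounded map on $E^{s-t,p}$.
    Hence $e_n \ge \modulus{g-\varphi_n}$ and $e_n \to 0$ in $E^{s,p}(\bbR^d)$.

    Let $\chi: \bbR \to [0,1]$ be smooth, equal to $1$ on $(-\infty,1/4]$, and equal to $0$ on $[1/2,\infty)$. Define
    \[
        f_n := \Phi(f, \, g-f, \, e_n)
        \qquad \text{for} \qquad
        \Phi(u) := u_1 \, \chi\Big(\frac{u_3}{u_1+u_2+u_3}\Big).
    \]
    By Theorem~\ref{thm:superposition} the sequence $(f_n)$ is bounded in $E^{s,p}(\bbR^d)$.
    Outside the support of $\varphi_n$ we have $e_n \ge g$ and thus $f_n = 0$, so $f_n \in E_0^{s,p}(\Omega)$.
    Moreover, $f_n = f$ wherever $g \ge 3e_n$, so $\modulus{f-f_n} \le 3e_n \to 0$ in $L^p$.
    By reflexivity $f_n \to f$ weakly in $E^{s,p}(\bbR^d)$, and hence $f \in E_0^{s,p}(\Omega)$.
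\end{proof}

Without boundary conditions one cannot argue by extension, since a positive function that vanishes to first order on $\partial\Omega$ has no positive extension in $W^{2,p}(\bbR^d)$.
Instead, we apply the fractional case of Theorem~\ref{thm:main} on the boundary and Lemma~\ref{lem:insertion} in the interior.

\begin{theorem}
    \label{thm:smooth-domain}
    Let $p \in (1,\infty)$, let $k \ge 0$ be an integer, and let $\Omega \subseteq \bbR^d$ be a non-empty bounded open set with $C^\infty$-boundary.
    Then $W^{k,p}(\Omega)$ has the Riesz decomposition property if and only if $k \le 2$.
\end{theorem}

\begin{proof}
    For $k \le 1$ the space is a vector lattice.
    For $k \ge 3$, an interpolant in $W^{k,p}(\Omega)$ for the functions in Proposition~\ref{prop:counterexample} would have compact support and thus belong to $W^{k,p}(\bbR^d)$, which is impossible.

    Let $u_1,u_2 \le v_1,v_2$ in $W^{2,p}(\Omega)$.
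    The traces satisfy the same inequalities in $W^{2-1/p,p}(\partial\Omega)$.
    They have an interpolant in this space: for $d = 1$ this is clear, and for $d \ge 2$ one multiplies them with a non-negative partition of unity and applies Theorem~\ref{thm:main} in each chart.
    This interpolant is the trace of a function in $W^{2,p}(\Omega)$.
    After subtracting that function we may assume that $u_i \le 0 \le v_j$ on $\partial\Omega$.

    Let $A$ be the Dirichlet Laplacian on $L^p(\Omega)$. It generates a positive $C_0$-semigroup and has the domain $W^{2,p}(\Omega) \cap W^{1,p}_0(\Omega)$.
    The function $z := u_i - R_n(n-\Delta)u_i$ satisfies $(n-\Delta)z = 0$ in $\Omega$ and $z \le 0$ on $\partial\Omega$.
    For a test function $\varphi \ge 0$ on $\Omega$, the function $\psi := R_n\varphi \in C^\infty(\overline{\Omega})$ is non-negative and vanishes on $\partial\Omega$. So its outer normal derivative satisfies $\partial_\nu\psi \le 0$, and Green's formula gives
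    \[
        \int_\Omega z\varphi = -\int_{\partial\Omega} z \, \partial_\nu\psi \le 0.
    \]
    Thus $z \le 0$, that is, $u_i \le nR_nu_i - R_n\Delta u_i$. Likewise, $v_j \ge nR_nv_j - R_n\Delta v_j$.
    Consequently~\eqref{eq:sub-super} holds for $u := u_1 \vee u_2$, $v := v_1 \wedge v_2$ and $w := \sum_{i} (\modulus{\Delta u_i} + \modulus{\Delta v_i})$.
    Lemma~\ref{lem:insertion} provides an interpolant in $\dom{A} \subseteq W^{2,p}(\Omega)$.
\end{proof}

In contrast to Theorem~\ref{thm:zero-boundary}, some regularity of the boundary is needed here, and convexity is not enough.

\begin{example}
    \label{exa:pyramid}
    Let $\Omega := \{x \in \bbR^3 : \, \modulus{x_1} + \modulus{x_2} < x_3 < 1\}$ and $p > 3$, so that $W^{2,p}(\Omega) \subseteq C^1(\overline{\Omega})$.
    On $\Omega$ we have $x_1, -x_1 \le x_3+x_2, x_3-x_2$.
    If these functions had an interpolant in $W^{2,p}(\Omega)$, its derivative at the origin would be a linear form $L$ with $\modulus{x_1} \le L(x) \le x_3 - \modulus{x_2}$ on $\overline{\Omega}$.
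    Then $L(\pm 1,0,1) = 1$ and $L(0,\pm 1,1) = 0$, so $L(0,0,1)$ would be equal to both $1$ and $0$.
\end{example}

\section{Outlook}

Theorem~\ref{thm:main} settles the problem on the whole space. On domains without boundary conditions our proof passes through the Laplacian, and so it only covers second order spaces with $1<p<\infty$.
Example~\ref{exa:pyramid} shows that the geometry of the boundary can lower the threshold. This leaves two questions.

\begin{open_problems}
    (a)
    Let $\Omega \subseteq \bbR^d$ be a bounded open set with smooth boundary. Does $W^{s,p}(\Omega)$ have the Riesz decomposition property in the entire range~\eqref{eq:range}?

    (b)
    For which $s$, $p$ and $d$ does $W^{s,p}(\Omega)$ have the property on every bounded Lipschitz domain $\Omega \subseteq \bbR^d$?
\end{open_problems}

\end{document}
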